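\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The distance to a sign change of $S(t)$]{An unconditional limit law for the distance to a sign change of the argument of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how short an interval can be while still almost always containing a sign change of $S(t)$, the argument of the Riemann zeta-function on the critical line. Korolev showed that a length of order $\log\log\log\log T$ suffices. We prove that the proportion of intervals of length $\exp(v\sqrt{\log\log T})/\log T$ in $[T,2T]$ which contain a sign change tends to $\operatorname{erf}(v)$, and we find the size of the exceptional set for somewhat longer intervals. No hypothesis on the zeroes is used.
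\end{abstract}

\maketitle

\section{Introduction}

Denote by $\rho=\beta+i\gamma$ the nontrivial zeroes of the Riemann zeta-function $\zeta(s)$, counted with multiplicity, and by $N(t)$ the number of those with $0<\gamma\le t$. When $t$ is not an ordinate,
\begin{equation}\label{rvm}
N(t)=\frac{\vartheta(t)}{\pi}+1+S(t),\qquad S(t)=\frac1\pi\arg\zeta\left(\tfrac12+it\right),
\end{equation}
where $\vartheta$ is the Riemann--Siegel theta-function, so that $\vartheta'(t)=\frac12\log(t/2\pi)+O(1/t)$. At an ordinate we give $S$ the mean of its one-sided limits. Thus $S$ jumps upwards at the ordinates, decreases between them for large $t$, and changes sign when the count of zeroes overtakes or falls behind its smooth approximation. Define
\[
d^{\pm}(t):=\inf\{u>0: S(t)S(t\pm u)<0\}.
\]
These are the distances from $t$ to the neighbouring sign changes.

Selberg \cite{Sel} proved that $S$ changes sign at least $T(\log T)^{1/3-o(1)}$ times in $[T,2T]$. His estimate has been improved, and carried over to shorter ranges, by several authors; see \cite{Kar}, \cite{Kor03} and the survey \cite{KK}. The gaps between the sign changes were studied by Mueller \cite{Mue}. A lower bound for the total number of sign changes says little about $d^\pm(t)$, since they might come in clusters. Korolev \cite{Kor05} showed that
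\[
\min\{d^+(t),d^-(t)\}\le 4.39\log\log\log\log t
\]
for almost all $t$. Boyarinov \cite{Boy} obtained the same length in ranges $[T,T+H]$, with an exceptional set of relative measure $O((\log\log T)^{-1}(\log\log\log T)^{-1/2})$. These are the best results known to us. They leave open even whether $d^\pm(t)$ is usually bounded.

Our purpose is to find the true size of $d^\pm(t)$. Throughout, $t$ is chosen uniformly from $[T,2T]$, the symbols $\PP$ and $\EE$ refer to this choice, and
\[
L:=\log T,\qquad \ell:=\log\log T.
\]

\begin{theorem}\label{main}
For every fixed $\tau>0$ and either sign,
\begin{equation}\label{close}
\lim_{T\to\infty}\PP\left(\left|\log\left(d^\pm(t)L\right)-\pi|S(t)|\right|>\tau\sqrt\ell\right)=0 .
\end{equation}
Consequently, for every fixed $v\ge0$,
\begin{equation}\label{erf}
\lim_{T\to\infty}\PP\left(d^\pm(t)\le\frac{\exp(v\sqrt{\log\log T})}{\log T}\right)=\frac2{\sqrt\pi}\int_0^ve^{-y^2}\dd y.
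\end{equation}
\end{theorem}

By \eqref{close}, the same law holds for $\min\{d^+,d^-\}$ and for the length $d^++d^-$ of the gap containing $t$. The question about almost all intervals therefore has the following answer.

\begin{corollary}\label{cor}
Let $0<h=h(T)\le1$. The function $S$ changes sign in $[t,t+h]$ with probability $1-o(1)$ if and only if
\[
\frac{\log(h\log T)}{\sqrt{\log\log T}}\to\infty .
\]
In that case the number of sign changes in $[t,t+h]$ is $(h\log T)^{1+o(1)}$ with probability $1-o(1)$.
\end{corollary}

A sign change occurs once the increment $S(t+u)-S(t)$ has cancelled $S(t)$. To obtain \eqref{erf} we need the extreme values of this increment with the correct constant. Let $V=V(T)$ satisfy
\begin{equation}\label{range}
V/\log\ell\to\infty,\qquad V/\ell\to0,
\end{equation}
and put $h:=e^V/L$.

\begin{theorem}\label{extreme}
Assume \eqref{range} and fix $\varepsilon>0$. There is $c>0$ such that, with probability $1-O(e^{-cV})$,
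\[
(1-\varepsilon)V\le\sup_{0\le u\le h}\pm\pi\big(S(t\pm u)-S(t)\big)\le(1+\varepsilon)V
\]
for all four choices of the signs.
\end{theorem}

Results of this shape go back to the conjectures of Fyodorov, Hiary and Keating \cite{FHK}. On intervals of fixed length, Najnudel \cite{Naj} found the leading order of the extremes of $S$ under the Riemann Hypothesis. For $\log|\zeta|$ the leading order of the maximum was found unconditionally by Arguin, Belius, Bourgade, Radziwi\l\l\ and Soundararajan \cite{ABBRS}, and intervals of other lengths are treated in \cite{AOR}.

The obstacle in the case of $S$ comes from zeroes off the critical line. Density theorems allow a typical interval of length $h$ to contain a zero with $\beta-\frac12\asymp V/L$. Near such a zero the error in Selberg's approximation to $S$ may be of order $V$, as large as the main term. We therefore show that an error of size $wV$ has probability at most $e^{-(2w+o(1))V}$, even in conjunction with a large value of the sum over primes. The constant $2$ is exactly what Theorem \ref{extreme} requires.

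Theorem \ref{extreme} also gives the proportion of intervals without a sign change beyond the threshold of Corollary \ref{cor}.

\begin{theorem}\label{tail}
If $V/\sqrt\ell\to\infty$ and $V/\ell\to0$, then
\[
\PP\left(d^\pm(t)>\frac{e^V}{\log T}\right)=\exp\left(-(1+o(1))\frac{V^2}{\log\log T}\right).
\]
\end{theorem}

For example, $V=\ell^{3/4}$ gives intervals of length $(\log T)^{-1+o(1)}$ and an exceptional proportion smaller than every negative power of $\log\log T$. On $[T,2T]$ this improves both the length and the exceptional set in \cite{Boy}.

In Section \ref{deduce} we deduce Theorem \ref{main} and Corollary \ref{cor} from Theorem \ref{extreme}. Section \ref{approx} contains the approximation of $S(t)$ by a sum over primes. We apply it in Section \ref{extremes} to prove Theorem \ref{extreme}, and in Section \ref{exceptional} to prove Theorem \ref{tail}.

\section{Proof of Theorem \ref{main}}\label{deduce}

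In this section we take Theorem \ref{extreme} for granted. We also use Selberg's central limit theorem, a consequence of the moment formulae in \cite{Sel}: the variable $\pi S(t)/\sqrt{\ell/2}$ converges in law to a standard Gaussian.

\begin{remark}\label{conv}
We always suppose that $T$ is large. Implied constants may depend on parameters described as fixed, and on the function $V(T)$. Replacing $t$ by $t+u$ with $u=O(1)$ changes any probability by $O(1/T)$; we use this without comment in union bounds. Sets of $t$ of measure zero are ignored.
\end{remark}

\subsection{The limit law}
Fix $0<\delta\le\min\{\tau/3,1/2\}$. Apply Theorem \ref{extreme} to each of $V_j:=j\delta\sqrt\ell$ with $1\le j\le\delta^{-2}+2$, taking $\varepsilon$ so small that $\varepsilon V_j\le\delta\sqrt\ell$ for all these $j$. With probability $1-O(\delta)-o(1)$, all the conclusions hold and also
\[
3\delta\sqrt\ell<\pi|S(t)|<\delta^{-1}\sqrt\ell .
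\]
For such $t$ choose $j\ge3$ with $V_j\le\pi|S(t)|<V_{j+1}$.

Within distance $e^{V_{j-2}}/L$ of $t$, the function $\pi S$ differs from $\pi S(t)$ by at most $V_{j-1}$, so it keeps its sign. Within distance $e^{V_{j+2}}/L$, on either side of $t$, its increments have supremum at least $V_{j+1}$ and infimum at most $-V_{j+1}$, so it changes sign. Hence
\[
V_{j-2}\le\log\left(d^\pm(t)L\right)\le V_{j+2},
\]
and $\log(d^\pm(t)L)$ is within $3\delta\sqrt\ell$ of $\pi|S(t)|$. Letting $T\to\infty$ and then $\delta\to0$ proves \eqref{close}. The central limit theorem now gives \eqref{erf}.

\subsection{Proof of Corollary \ref{cor}}
The equivalence follows from \eqref{erf} and monotonicity in $h$. Suppose that $\omega:=\log(hL)/\sqrt\ell\to\infty$, and let $h_0:=\exp(\sqrt{\omega\ell})/L$. The interval $[t,t+h]$ contains $\lfloor h/h_0\rfloor=(hL)^{1-o(1)}$ consecutive intervals of length $h_0$. Each lacks a sign change with probability $o(1)$, uniformly. By Markov's inequality, at least half of them contain one with probability $1-o(1)$.

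Conversely, an interval containing $n$ ordinates contains at most $2n+1$ sign changes, and the mean of $n$ is $O(hL)$. Another application of Markov's inequality finishes the proof.

\subsection{Scope of the method}
Our results concern the measure of the set of $t$ lying in gaps of a given length. They give neither an asymptotic formula for the total number of sign changes nor an upper bound for the longest gap. We work on the whole of $[T,2T]$ because we use a mollifier of length about $\sqrt T$, and we make no claim about the shorter ranges considered in \cite{Boy}.

\section{Approximating $S(t)$ by a sum over primes}\label{approx}

From now on we assume \eqref{range}. Define
\[
K:=2\lceil\ell^6\rceil,\qquad X:=T^{1/\ell^7},\qquad Y:=e^{1/h},\qquad U:=\log\frac{\log X}{\log Y}=V-7\log\ell .
\]
Then $X^K=T^{o(1)}$, $e^{\ell^2}<Y<X$, $U\sim V$, and $\sum_{Y<p\le X}1/p=U+o(1)$. We write
\begin{equation}\label{split}
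\pi S(t)=P(t)+Q(t)+R(t),
\end{equation}
where
\[
P(t):=\Im\sum_{p\le Y}p^{-1/2-it},\qquad Q(t):=\Im\sum_{Y<p\le X}p^{-1/2-it}.
\]
An event will be called \emph{negligible} if its probability is $O(e^{-AV})$ for every fixed $A$. In particular, a probability $O(e^{-c\ell})$ with $c>0$ is negligible. This section is devoted to the following estimate.

\begin{theorem}\label{joint}
For fixed $a,w\ge0$ we have
\[
\PP\big(|Q(t)|\ge aV,\ |R(t)|\ge wV\big)\le\exp\big(-(a^2+2w+o(1))V\big).
\]
\end{theorem}

We shall quote four results. The first is the moment bound \cite[Lemma 3]{Sou}: for complex $b_p$ and a positive integer $k$ with $y^k\le T/L$,
\begin{equation}\label{moments}
\EE\Big|\sum_{p\le y}b_pp^{-1/2-it}\Big|^{2k}\ll k!\Big(\sum_{p\le y}\frac{|b_p|^2}p\Big)^k .
\end{equation}
The second is Selberg's density theorem \cite[Theorem 1]{Sel}: uniformly for $0\le\alpha\le\frac12$,
\begin{equation}\label{density}
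\#\{\rho:\beta>\tfrac12+\alpha,\ |\gamma|\le T\}\ll T^{1-\alpha/4}L .
\end{equation}
The third follows from Tsang \cite[Theorem 4]{Tsa}: there is an absolute constant $C$ such that, for all positive integers $k$,
\begin{equation}\label{tsang}
\EE|S(t+1/L)-S(t)|^{2k}\ll(Ck)^{2k}.
\end{equation}
Explicit bounds of this kind are given by Simoni\v c, Trudgian and Turnage-Butterbaugh \cite{STT}.

The last is the twisted second moment of Bettin, Chandee and Radziwi\l\l\ \cite[Theorem 1]{BCR}, which extends \cite{BCH}. Let $\psi$ be a fixed smooth function supported in $[1,2]$, and let $A(s)=\sum_{n\le T^{0.505}}a(n)n^{-s}$ with $a(n)\ll_\varepsilon n^\varepsilon$. Then, with $\gamma_0$ denoting Euler's constant,
\begin{multline}\label{bcr}
\int_\R\left|\zeta A\left(\tfrac12+it\right)\right|^2\psi\left(\frac tT\right)\dd t\\
=\sum_{m,n}\frac{a(m)\overline{a(n)}}{[m,n]}\int_\R\left(\log\frac{t(m,n)^2}{2\pi mn}+2\gamma_0\right)\psi\left(\frac tT\right)\dd t+O(T^{0.99}).
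\end{multline}

\subsection{A pointwise inequality}
Goldston and Gonek \cite{GG}, and then Carneiro, Chandee and Milinovich \cite{CCM}, bounded $S(t)$ on the Riemann Hypothesis by inserting band-limited majorants into the explicit formula. We use the same device with a function whose real part is a majorant throughout a strip.

\begin{lemma}\label{majorant}
Fix $0<\varepsilon<1$. There are $B\ge1$ and an entire function $\Phi$, real on $\R$, such that
\begin{align}
\Re\Phi(z)&\ge\one_{\Re z\le0}&&(|\Im z|\le1),\label{maj1}\\
\Phi(z)&=\one_{\Re z\le0}+O\left(\frac{e^{B|\Im z|}}{1+(\Re z)^2}\right)&&(z\in\mathbb C).\label{maj2}
\end{align}
On the real line, $g:=-\Phi'$ satisfies $g(y)\ll(1+|y|)^{-3}$, $\int g(y)\dd y=1$ and $\int yg(y)\dd y=1+\varepsilon$. The function $G(\xi):=\int g(y)e^{iy\xi}\dd y$ vanishes for $|\xi|\ge B$.
\end{lemma}

\begin{proof}
Let $b:=1+\varepsilon/2$. For $|\Im z|<b$ the number $q:=e^{\pi z/(2b)}$ has positive real part. Put
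\[
\phi_0(z):=1-\frac2\pi\arctan q+\frac1{q+q^{-1}} .
\]
In the right half-plane we have $0<\Re\arctan q<\pi/2$ and $\Re(q+q^{-1})^{-1}>0$. Hence $\Re\phi_0\ge0$.

The condition $\Re z\le0$ corresponds to the half-disc $|q|\le1$, $\Re q>0$. The harmonic function $\Re\phi_0-1$ is bounded below there. It vanishes on the open diameter, and at $q=e^{i\theta}$ with $|\theta|<\pi/2$ it equals $(\sec\theta-1)/2\ge0$. The minimum principle, with the two exceptional boundary points $\pm i$, gives $\Re\phi_0\ge1$ for $\Re z\le0$.

The difference $\phi_0(z)-\one_{\Re z\le0}$ and the derivative $\phi_0'(z)$ decay exponentially in $|\Im z|\le1$. On the real line, $1-\frac2\pi\arctan q-\one_{z\le0}$ is odd away from $z=0$. Therefore
\[
\int_\R\big(\phi_0(y)-\one_{y\le0}\big)\dd y=\frac12\int_\R\operatorname{sech}\frac{\pi y}{2b}\dd y=b .
\]
Set $\phi_1(z):=\phi_0(z)+\varepsilon/(\pi(4+z^2))$. The corresponding integral for $\phi_1$ is $1+\varepsilon$. For $|\Im z|\le1$ we have
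\[
\Re\phi_1(z)-\one_{\Re z\le0}\gg(1+|z|)^{-2},\qquad\phi_1'(z)\ll(1+|z|)^{-3}.
\]

Choose a real even function $k$ of integral $1$ whose Fourier transform is smooth and supported in $[-1,1]$. It is entire, and $k(z)\ll_Ae^{|\Im z|}(1+|z|)^{-A}$ for every $A$. Define
\[
\Phi(z):=\int_\R\phi_1(y)\,Bk(B(z-y))\dd y .
\]
Since $k$ has integral $1$ on every horizontal line, \eqref{maj2} holds. For $|\Im z|\le1$, a shift of contour gives
\[
\Phi(z)-\phi_1(z)=\int_\R\big(\phi_1(z-y/B)-\phi_1(z)\big)k(y)\dd y\ll B^{-1}(1+|z|)^{-3},
\]
uniformly in $B\ge1$. So \eqref{maj1} holds once $B$ is large. Finally, $g$ is the convolution of $-\phi_1'$ with the even function $Bk(B\,\cdot)$. This gives the remaining assertions, the first moment being computed by parts.
\end{proof}

With $B$ and $G$ as in Lemma \ref{majorant} and $0<\eta\le1$, define
\[
x:=e^{B/\eta},\qquad\kappa(u):=\frac1{1+u^2/\eta^2},\qquad Z(t):=\sum_{\beta>1/2+\eta}x^{\beta-1/2}\kappa(\gamma-t),
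\]
and
\[
\Sigma_G(t):=-\sum_{2\le n\le x}\frac{\Lambda(n)}{\sqrt n\log n}\Im\left(n^{it}G(\eta\log n)\right).
\]

\begin{lemma}\label{pointwise}
If $x\le T$ and $t\in[T,2T]$ is not an ordinate, then
\begin{align*}
\pi S(t)&\le\Sigma_G(t)+\tfrac12(1+\varepsilon)\eta L+O(1+Z(t)),\\
\pi S(t)&\ge\Sigma_{\overline G}(t)-\tfrac12(1+\varepsilon)\eta L-O(1+Z(t)).
\end{align*}
\end{lemma}

\begin{proof}
The function
\[
H(z):=\Phi\left(\frac{z-t}\eta\right)+\Phi\left(\frac{-z-t}\eta\right)-1
\]
is even and entire, and it decays like $|z|^{-2}$ in horizontal strips. Write $\widehat H(\xi)=\int H(u)e^{-iu\xi}\dd u$. The Guinand--Weil formula (see \cite{GG}) states that
\begin{equation}\label{weil}
\sum_\rho H\left(\frac{\rho-1/2}i\right)=2H\left(\frac i2\right)+\frac1\pi\int_\R H(u)\vartheta'(u)\dd u-\frac1\pi\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\widehat H(\log n).
\end{equation}
Apply \eqref{maj1} to the zeroes with $|\beta-\frac12|\le\eta$, and \eqref{maj2} to the others. By the symmetries of the zeroes, the left-hand side is at least $2N(t)-O(Z(t))$. Also $H(i/2)\ll1$, by \eqref{maj2} and $x\le T$.

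For real $u$ we have
\[
H(u)=\int_\R g(y)\big(\one_{u\le t+\eta y}+\one_{u\ge-t-\eta y}-1\big)\dd y .
\]
It follows that $\widehat H(\xi)=2\xi^{-1}\Im(e^{it\xi}G(\eta\xi))$. So the last term in \eqref{weil}, with its sign, is $\frac2\pi\Sigma_G(t)$. Moreover $\vartheta$ is odd, and $\vartheta(t+u)-\vartheta(t)-u\vartheta'(t)\ll|u|\log(2+|u|)$ for all real $u$. Hence
\[
\int_\R H(u)\vartheta'(u)\dd u=2\int_\R g(y)\vartheta(t+\eta y)\dd y=2\vartheta(t)+(1+\varepsilon)\eta L+O(1).
\]
The upper bound now follows from \eqref{rvm}. For the lower bound use $1-\Phi(-z)$ in place of $\Phi(z)$. Its real part is at most $\one_{\Re z<0}$ in the strip, and $g(y)$ is replaced by $g(-y)$.
\end{proof}

\subsection{A weighted mean value}
We detect zeroes by a mollifier and convexity, as in the usual proofs of density theorems near the critical line \cite{Sel,Jut}. We also insert a weight which depends on the primes up to $X$. Truncated exponentials were used in a similar way in \cite{Har,RS}, and weights of this kind were combined with twisted moments in \cite{ABR}. Since we can afford to lose powers of $\ell$, the mollifier needs no smoothing. Let
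\[
M_1(s):=\sum_{\substack{d\le X^K\\p\mid d\Rightarrow p\le X}}\frac{\mu(d)}{d^s},\qquad
M_2(s):=\sum_{\substack{d\le\sqrt T\\p\mid d\Rightarrow p>X}}\frac{\mu(d)}{d^s},\qquad F:=\zeta M_1M_2-1,
\]
and write $E_K(z):=\sum_{0\le k\le K}z^k/k!$.

\begin{lemma}\label{weighted}
Let $c_p$ be complex numbers bounded by a fixed constant, and put
\[
W(s):=E_K\Big(\sum_{p\le X}c_pp^{-s}\Big),\qquad\Xi:=\sum_{p\le X}\frac{|c_p|^2}p .
\]
Uniformly for $0\le\alpha\le2\ell/L$,
\[
\int_{T-2}^{2T+2}\left|FW\left(\tfrac12+\alpha+it\right)\right|^2\dd t\ll\ell^{28}e^{\Xi}\,T^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
Call a nonnegative multiplicative function $f$ \emph{tame} if it is supported on $X$-smooth integers and $f(p^j)\le C(j+1)^Cp^{j/\log X}$ for a fixed $C$. Convolutions of tame functions are tame. For tame $f$,
\begin{equation}\label{tame}
\sum_{m,n}\frac{f(m)f(n)(mn)^{1/\log X}}{[m,n]}=\prod_{p\le X}\left(1+O\left(\frac1p\right)\right)\ll L^{O(1)} .
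\end{equation}
We have $W(s)=\sum_{\Omega(n)\le K}\nu(n)n^{-s}$, where $\nu$ is the multiplicative function on $X$-smooth integers with $\nu(p^j)=c_p^j/j!$.

\emph{Step 1: the critical line.} For a sequence $a$ put
\[
\mathcal Q_a(z):=\sum_{m,n}\frac{a(m)\overline{a(n)}}{[m,n]}\left(\frac{(m,n)^2}{mn}\right)^z .
\]
Let $a_1$ and $a_2$ be the coefficients of $M_1W$ and $M_2$. They are supported on coprime sets of integers, so the coefficients $a$ of $M_1M_2W$ satisfy $\mathcal Q_a=\mathcal Q_{a_1}\mathcal Q_{a_2}$. Let $|z|\le1/L$. Trivially,
\[
\mathcal Q_{a_2}(z)\ll\prod_{X<p\le T}(1+3/p)\ll\ell^{21}.
\]

Let $a_0$ be the restriction of $\mu*\nu$ to $X$-smooth integers. If $d>X^K$ or $\Omega(n)>K$, then $1\le e^{-K}d^{1/\log X}e^{\Omega(n)}$. Hence there is a tame $f$ with $|a_0|,|a_1|\le f$ and $|a_1-a_0|\le e^{-K}f$. By \eqref{tame},
\[
\mathcal Q_{a_1}(z)=\mathcal Q_{a_0}(z)+O(e^{-K/2}).
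\]
The function $a_0$ is multiplicative with $a_0(p)=c_p-1$. Since $2\Re(c_p-1)+|c_p-1|^2=|c_p|^2-1$,
\[
\mathcal Q_{a_0}(z)=\prod_{p\le X}\left(1+\frac{|c_p|^2-1}p+O\left(\frac{\log p}{pL}+\frac1{p^2}\right)\right)\ll\frac{e^\Xi}{\log X}.
\]
Thus $\mathcal Q_a(z)\ll\ell^{28}e^\Xi/L$, and Cauchy's estimate gives $\mathcal Q_a'(0)\ll\ell^{28}e^\Xi$.

The polynomial $M_1M_2W$ has length $T^{1/2+o(1)}$ and coefficients $O_\varepsilon(n^\varepsilon)$. Covering $[T/2,3T]$ by boundedly many smooth weights, we deduce from \eqref{bcr} that
\begin{equation}\label{half}
\int_{T/2}^{3T}\left|\zeta M_1M_2W\left(\tfrac12+it\right)\right|^2\dd t\ll\ell^{28}e^\Xi\,T .
\end{equation}

\emph{Step 2: the initial coefficients.} For $\Re s>1$ write $F(s)=\sum_{n\ge2}b(n)n^{-s}$. Then $|b(n)|$ is at most the number of divisors of $n$. Let $F_1$ be the part of this series with $n\le\sqrt T$, and let $F_2:=F-F_1$.

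For $2\le n\le\sqrt T$, M\"obius inversion shows that $b(n)=0$ unless $n$ is $X$-smooth and exceeds $X^K$. So the coefficients of $F_1W$ are bounded by $e^{-K}$ times a tame function. The mean value theorem for Dirichlet polynomials and \eqref{tame} give, for $\alpha\ge0$,
\begin{equation}\label{initial}
\int_{T/2}^{3T}\left|F_1W\left(\tfrac12+\alpha+it\right)\right|^2\dd t\ll Te^{-K}.
\end{equation}
This is acceptable, because $e^{-K}\le T^{-\alpha}$ in our range. The mean square of $W$ on the critical line is $\ll\sum|\nu(n)|^2/n\le e^\Xi$. Therefore \eqref{half} also holds with $F_2$ in place of $\zeta M_1M_2$.

\emph{Step 3: convexity.} For $s=\sigma+it$ and $\frac12\le\sigma\le2$ let
\[
I(\sigma):=\int_{T-2}^{2T+2}\int_\R\left|\frac{s-1}{s+1}F_2(s)W(s)e^{(s-iy)^2}\right|^2\dd t\dd y .
\]
The inner integral is log-convex in $\sigma$, by the $L^2$ form of the three-lines theorem. By H\"older's inequality so is $I$. The range $t\notin[T/2,3T]$ contributes $O(1/T)$, so $I(\frac12)\ll\ell^{28}e^\Xi T$. On $\sigma=2$ we have $W\ll1$, and the Montgomery--Vaughan mean value theorem gives
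\[
I(2)\ll\frac1T+\sum_{n>\sqrt T}(T+n)\frac{|b(n)|^2}{n^4}\ll T^{-1/2}L^3 .
\]
Consequently
\[
I\left(\tfrac12+\alpha\right)\le I\left(\tfrac12\right)^{1-2\alpha/3}I(2)^{2\alpha/3}\ll\ell^{28}e^\Xi\,T^{1-\alpha}.
\]
The integral of $|F_2W(\frac12+\alpha+it)|^2$ over $[T-2,2T+2]$ is $\ll I(\frac12+\alpha)$. Together with \eqref{initial} this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{joint}}
The case $a=w=0$ is trivial. If $w=0$ and $a>0$, apply \eqref{moments} with $k=\lfloor a^2V\rfloor$ and use Stirling's formula.

Suppose then that $w>0$. Fix $0<\varepsilon<1/3$ and apply Lemma \ref{pointwise} with
\[
\eta:=\frac{2(1-3\varepsilon)wV}L .
\]
Then $\log x\asymp L/V$, so that $X<x=T^{o(1)}$. Also $\frac12(1+\varepsilon)\eta L\le(1-2\varepsilon)wV$.

\subsubsection*{The sums over prime powers}
The function $G$ is bounded and Lipschitz, and $G(0)=1$. Hence
\[
\sum_{p\le x}\frac{|G(\eta\log p)-\one_{p\le X}|^2}p\ll\log\ell .
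\]
Take $k=\lfloor c_0V\rfloor$, with $c_0>0$ fixed and so small that $x^k\le\sqrt T$. By \eqref{moments}, the primes contribute more than $\varepsilon wV/3$ in absolute value to $\Sigma_G-P-Q$ with probability
\[
\ll\left(\frac{Ck\log\ell}{V^2}\right)^k .
\]
This is negligible by \eqref{range}. The squares of primes are treated in the same way, with $2t$ in place of $t$, and higher powers contribute $O(1)$. The same applies to $\overline G$.

Thus, outside a negligible event, both $\Sigma_G$ and $\Sigma_{\overline G}$ lie within $\varepsilon wV$ of $P+Q$. By Lemma \ref{pointwise}, the inequality $|R(t)|\ge wV$ then forces $Z(t)\ge2$.

\subsubsection*{Distant zeroes}
Write $Z=Z_0+Z_1$, where $Z_0$ contains the zeroes with $\beta\le\frac12+\ell/L$ and $|\gamma-t|\le1$. From \eqref{density} and partial summation,
\[
\sum_{|\gamma|\le4T,\ \beta>1/2+\alpha}x^{\beta-1/2}\ll T^{1-\alpha/5}L .
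\]
We have $\int_\R\kappa\ll\eta$ and $\int_{|u|>1}\kappa\ll\eta^2$. The zeroes with $|\gamma|>4T$ contribute $O(T^{-1/2})$ to $Z(t)$. Therefore
\[
\EE Z_1\ll\eta Le^{-\ell/5}+\eta^2L+T^{-1/2}\ll e^{-\ell/6},
\]
and the event $Z_1\ge1$ is negligible. It remains to bound the probability that $|Q|\ge aV$ and $Z_0\ge1$.

\subsubsection*{Nearby zeroes}
Apply \eqref{tsang} with $k=\lceil\ell\rceil$. By \eqref{rvm}, the interval $(t,t+1/L]$ contains more than $\ell^2$ ordinates with probability $O(e^{-\ell\log\ell})$. A union bound over $O(L)$ translates shows that, outside a negligible event, every subinterval of $[t-2,t+2]$ of length $2/L$ contains $O(\ell^2)$ ordinates.

At a zero we have $|F(\rho)|=1$. By subharmonicity, the mean of $|F|^2$ over the disc of radius $1/L$ about $\rho$ is at least $1$. For the zeroes in $Z_0$ these discs overlap $O(\ell^2)$ times. On each of them the weight $x^\alpha\kappa(u)$ at the point $\frac12+\alpha+it+iu$ varies by a bounded factor. So, outside a negligible event,
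\begin{equation}\label{detect}
Z_0(t)\ll D(t):=\ell^2L^2\int_{\eta-1/L}^{2\ell/L}\int_{-2}^2x^\alpha\kappa(u)\left|F\left(\tfrac12+\alpha+it+iu\right)\right|^2\dd u\dd\alpha .
\end{equation}

Now let
\[
W_\pm(t):=E_K\Big(\mp ia\sum_{Y<p\le X}p^{-1/2-it}\Big).
\]
By \eqref{moments} with $k=K$, the event that the argument of $E_K$ exceeds $K/10$ in modulus is negligible. For $|z|\le K/10$ we have $|E_K(z)|\ge\frac12|e^z|$. Outside that event, then, $|Q(t)|\ge aV$ implies
\begin{equation}\label{large}
|W_+(t)|^2+|W_-(t)|^2\ge\tfrac14e^{2a^2V}.
\end{equation}

For each $\alpha$ and $u$ in \eqref{detect}, apply Lemma \ref{weighted} with $c_p=\mp iap^{\alpha+iu}\one_{p>Y}$. Then $W(\frac12+\alpha+it+iu)=W_\pm(t)$. Since $\alpha\log X\le1$, the $c_p$ are bounded and $\Xi\le a^2V+O(1)$. Using $x^\eta=e^B$, we obtain
\[
\EE\left[|W_\pm|^2D\right]\ll\ell^{30}e^{a^2V}L^2\eta\int_{\eta-1/L}^\infty\left(\frac xT\right)^\alpha\dd\alpha\ll\ell^{31}e^{a^2V}T^{-\eta}.
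\]
By \eqref{detect}, \eqref{large} and Markov's inequality, the probability in Theorem \ref{joint} is
\[
\ll\ell^{31}\exp\left(-a^2V-2(1-3\varepsilon)wV\right).
\]
Since $\log\ell=o(V)$ and $\varepsilon$ is arbitrary, the theorem follows.

\section{Extreme values of $S(t+u)-S(t)$ and the proof of Theorem \ref{extreme}}\label{extremes}

The remaining input is a lower bound for the extremes of $Q$. Put
\[
u_j:=\frac j{\log X}\qquad(0\le j<e^U),
\]
so that $0\le u_j\le h$.

\begin{proposition}\label{maxQ}
Fix $0<\varepsilon<1/2$. There is $c>0$ such that, with probability $1-O(e^{-cV})$,
\[
\max_j\,\pm Q(t\pm u_j)\ge(1-2\varepsilon)V
\]
for all four choices of the signs.
\end{proposition}

We first show how this gives Theorem \ref{extreme}.

\subsection{Proof of Theorem \ref{extreme}}
We may suppose that $1/\varepsilon$ is a large integer. It is enough to prove the theorem with an absolute multiple of $\varepsilon$ in place of $\varepsilon$. Each event discarded below has probability $O(e^{-cV})$ for some $c>0$.

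By H\"older's inequality, \eqref{moments} and $h\log Y=1$,
\[
\EE\left(\int_{-2h}^{2h}|P'(t+u)|\dd u\right)^{2k}\ll(Ck)^k,\qquad k=\lfloor V\rfloor .
\]
We may therefore assume that $|P(t+u)-P(t)|\le\varepsilon V$ for $|u|\le2h$. By Theorem \ref{joint} we may also assume that $|Q(t)|$ and $|R(t)|$ are at most $\varepsilon V$. Then \eqref{split} gives
\begin{equation}\label{reduce}
\big|\pi S(t+u)-\pi S(t)-Q(t+u)-R(t+u)\big|\le3\varepsilon V\qquad(|u|\le2h).
\end{equation}

For the upper bound, suppose that $|Q|+|R|\ge(1+3\varepsilon)V$ at some point. Then $|Q|\ge aV$ and $|R|\ge wV$ there, for some nonnegative multiples $a,w$ of $\varepsilon$ with $a+w=1+\varepsilon$. For these,
\[
a^2+2w=(a-1)^2+1+2\varepsilon\ge1+2\varepsilon .
\]
By Theorem \ref{joint} and a union bound, we may assume that this happens at none of the points $t+j/L$ with $|j|\le e^V+1$. By \eqref{reduce}, $\pi S$ differs from $\pi S(t)$ by at most $(1+6\varepsilon)V$ at these points. If $t_1<t_2$ are two consecutive ones and $t_1\le t'\le t_2$, then \eqref{rvm} shows that
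\[
S(t_1)-O(1)\le S(t')\le S(t_2)+O(1).
\]
This proves the upper bound.

For the lower bound, apply Theorem \ref{joint} with $a=1-2\varepsilon$ and $w=3\varepsilon$. Again $a^2+2w\ge1+2\varepsilon$. So we may assume that $|R|<3\varepsilon V$ at every point $t\pm u_j$ where $|Q|\ge(1-2\varepsilon)V$. At the points supplied by Proposition \ref{maxQ}, inequality \eqref{reduce} gives an increment of the required sign and of size at least $(1-8\varepsilon)V$.

\subsection{A Gaussian comparison}
Fix a smooth function $\varphi:\R\to[0,1]$, supported in $[0,1]$ and not identically zero, with $\widehat\varphi(\xi)\ll e^{-\sqrt{|\xi|}}$. A suitable bump function of Gevrey order less than $2$ has these properties.

\begin{lemma}\label{gauss}
Fix $r\ge1$. For $1\le m\le r$ let
\[
A_m(t):=\Im\sum_{e^{\ell^2}<p\le X}b_{m,p}\,p^{-1/2-it},\qquad|b_{m,p}|\le1 .
\]
Let $(\mathcal G_m)$ be a centred Gaussian vector with covariances $\frac12\Re\sum_pb_{m,p}\overline{b_{n,p}}/p$. Then, uniformly in the coefficients and in real $y_1,\dots,y_r$,
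\[
\EE\prod_m\varphi(A_m-y_m)=\EE\prod_m\varphi(\mathcal G_m-y_m)+O(e^{-\ell/2}).
\]
\end{lemma}

\begin{proof}
By Fourier inversion and the decay of $\widehat\varphi$, it suffices to show that the two characteristic functions differ by $O(e^{-\ell})$ when all $|\xi_m|\le\ell^2$. Write
\[
A:=\sum_m\xi_mA_m=\Im\sum_pb_pp^{-1/2-it}.
\]
Then $b_p\ll\ell^2$ and $\sum|b_p|^2/p\ll\ell^5$. Let $A^*$ be obtained by replacing the numbers $p^{-it}$ with independent variables uniform on the unit circle.

For $k\le K$, the power $A^k$ expands into terms $(n/n')^{it}$ with $n,n'\le X^K$. Those with $n=n'$ give $\EE(A^*)^k$, and each of the others has mean $O(X^K/T)$. The coefficients have total modulus at most $(C\ell^2X)^K=T^{o(1)}$. So the moments of $A$ and $A^*$ of order at most $K$ agree to within $O(T^{-1/2})$.

By \eqref{moments}, $\EE A^K/K!\ll(C\ell^5/K)^{K/2}\ll e^{-K}$. Taylor's theorem now gives $\EE e^{iA}=\EE e^{iA^*}+O(e^{-K})$. Finally, with $J_0$ the Bessel function,
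\[
\EE e^{iA^*}=\prod_pJ_0\left(\frac{|b_p|}{\sqrt p}\right)=\exp\Big(-\sum_p\frac{|b_p|^2}{4p}+O\big(\ell^8e^{-\ell^2}\big)\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{maxQ}}
We use Kistler's multiscale second moment method \cite{Kis}, as was done for longer intervals in \cite{ABBRS,Naj}. The four cases are identical, so we take both signs to be positive.

Let $a:=1-\varepsilon$, and fix an integer $J\ge2$ so large that
\begin{equation}\label{choice}
a(1-1/J)-3/\sqrt J>1-2\varepsilon .
\end{equation}
Define $Y_m$ by $\log Y_m=e^{mU/J}\log Y$. Write $Q=Q_1+\dots+Q_J$, where $Q_m$ contains the primes in $(Y_{m-1},Y_m]$. By \eqref{moments} with $k=\lceil2U\rceil$, we have $\PP(|Q_1|>3U/\sqrt J)\ll e^{-2U}$. Hence, outside an event of probability $O(e^{-U})$,
\begin{equation}\label{first}
|Q_1(t+u_j)|\le3U/\sqrt J\qquad\text{for all }j .
\end{equation}

Consider
\[
\mathcal N:=\sum_j\prod_{m=2}^J\varphi\left(Q_m(t+u_j)-\frac{aU}J\right).
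\]
If $\mathcal N>0$ and \eqref{first} holds, the conclusion follows from \eqref{choice} and $U\sim V$.

By Lemma \ref{gauss}, we may compute $\EE\mathcal N$ and $\EE\mathcal N^2$, with an error $O(e^{2U-\ell/2})$, by replacing $Q_m(t+u_j)$ with centred Gaussians $\mathcal G_{m,j}$. These are independent for different $m$. By the prime number theorem,
\begin{align*}
\EE\,\mathcal G_{m,j}\mathcal G_{m,j'}&=\frac12\sum_{Y_{m-1}<p\le Y_m}\frac{\cos((u_j-u_{j'})\log p)}p\\
&=\frac12\int_{\log Y_{m-1}}^{\log Y_m}\cos((u_j-u_{j'})y)\frac{\dd y}y+O(e^{-U}).
\end{align*}
In particular the variance is $U/(2J)+O(e^{-U})$, and so
\[
q_m:=\EE\,\varphi\left(\mathcal G_{m,j}-\frac{aU}J\right)=\exp\left(-\frac{a^2U}J+O(\log U)\right).
\]
The Gaussian first moment is $\mathcal M:=\lceil e^U\rceil q_2\cdots q_J$, which tends to infinity because $a<1$.

Put $\delta:=(1-a^2)/(2J)$ and $\Delta_r:=\exp((1-r/J+\delta)U)$. Suppose that $|j-j'|\ge\Delta_r$ and $m>r$. Integration by parts shows that the covariance above is $O(e^{-\delta U})$. Both variances are of order $U$, and the relevant values of the variables are $O(U)$. Comparing the joint density with the product of its marginals, we find
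\[
\EE\,\varphi\left(\mathcal G_{m,j}-\frac{aU}J\right)\varphi\left(\mathcal G_{m,j'}-\frac{aU}J\right)=\left(1+O(e^{-\delta U})\right)q_m^2 .
\]
For arbitrary $j,j'$ this expectation is at most $q_m$.

To each pair $(j,j')$ attach the least $r\in\{1,\dots,J-1\}$ with $|j-j'|\ge\Delta_r$, and take $r=J$ if there is none. The pairs with $r=1$ contribute at most $(1+O(e^{-\delta U}))\mathcal M^2$ to the second moment. For $r\ge2$ there are $O(e^U\Delta_{r-1})$ pairs, and they contribute
\[
\ll\mathcal M^2\frac{e^{-U}\Delta_{r-1}}{q_2\cdots q_r}=\mathcal M^2\exp\left(\delta U-\frac{(r-1)(1-a^2)U}J+O(\log U)\right)\ll\mathcal M^2e^{-\delta U/2}.
\]
Thus $\EE(\mathcal N-\mathcal M)^2\ll\mathcal M^2e^{-\delta U/2}$. Chebyshev's inequality gives $\PP(\mathcal N=0)\ll e^{-\delta U/2}$, which proves the proposition.

\section{The exceptional set and the proof of Theorem \ref{tail}}\label{exceptional}

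In this section $V/\sqrt\ell\to\infty$ and $V/\ell\to0$, so that \eqref{range} holds. Since $V^2/\ell=o(V)$, events of probability $O(e^{-cV})$ do not affect the estimates we are seeking. We need the following Gaussian tail estimate for $S(t)$, and include its short proof for completeness.

\begin{lemma}\label{moderate}
For fixed $\lambda>0$,
\[
\PP\big(\pi|S(t)|\ge\lambda V\big)=\exp\left(-(\lambda^2+o(1))\frac{V^2}\ell\right).
\]
\end{lemma}

\begin{proof}
Let $A(t):=\Im\sum_{e^{\ell^2}<p\le X}p^{-1/2-it}$, and fix $\varepsilon>0$. By \eqref{moments} with $k=\lfloor V\rfloor$, the event that the primes up to $e^{\ell^2}$ contribute more than $\varepsilon V$ in absolute value to $P$ is negligible. Together with Theorem \ref{joint}, this shows that $|\pi S-A|\le2\varepsilon V$ with probability $1-O(e^{-\varepsilon V})$. As $\varepsilon$ is arbitrary, it suffices to prove that
\[
\PP(|A|\ge y)=\exp\left(-(1+o(1))y^2/\ell\right)\qquad(y\asymp V).
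\]

The sum of $1/p$ over the primes in $A$ is $(1+o(1))\ell$. The upper bound therefore follows from \eqref{moments} with $k=\lfloor y^2/\ell\rfloor$. For the lower bound, Lemma \ref{gauss} gives
\[
\PP(A\ge y)\ge\sum_{0\le j\le\sqrt\ell}\EE\,\varphi(A-y-j)=\sum_{0\le j\le\sqrt\ell}\EE\,\varphi(\mathcal G-y-j)+O\big(\sqrt\ell\,e^{-\ell/2}\big),
\]
where $\mathcal G$ is a centred Gaussian of variance $(\frac12+o(1))\ell$. The last sum is $\exp(-(1+o(1))y^2/\ell)$, because $y/\sqrt\ell\to\infty$. It dominates the error term, because $y=o(\ell)$.
\end{proof}

\subsection{Proof of Theorem \ref{tail}}
Fix $0<\varepsilon<1$. Outside the exceptional event of Theorem \ref{extreme},
\[
\pi|S(t)|\ge(1+2\varepsilon)V\quad\Longrightarrow\quad d^\pm(t)>h\quad\Longrightarrow\quad\pi|S(t)|\ge(1-\varepsilon)V .
\]
Apply Lemma \ref{moderate} to the two outer events, and then let $\varepsilon\to0$. This completes the proof.

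\end{document}
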